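\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\newtheorem{prop}{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cLF}{\overline{c}_{LF}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Regulating a Monopolist with One Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{WZ} give conditions under which a regulator who may tax a privately
informed monopolist, but may not subsidize it, should use a \emph{progressive
price cap}. We give an elementary proof of this theorem. One scalar multiplier,
attached to the lowest-cost firm, splits welfare into three terms that an
explicit mechanism maximizes simultaneously. One inequality then shows that the
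mechanism is feasible and that its tax is progressive. The proof uses no optimal
control, does not need the cost density to be log-concave, and gives an explicit
bound on the fixed cost. We also prove their criterion for laissez-faire
directly, after adding a boundary condition without which it is not sufficient.
\end{abstract}

\begin{description}
\item[Keywords:] price caps, one-sided transfers, screening, log-concavity
\item[JEL Classification Codes:] D82, L43, L51
\end{description}

\section{Introduction}

A regulator who cannot pay a firm must let it earn its information rent in the
market. In the model of \citet{BM}, this adds one constraint for every possible
cost. Each constraint involves the outputs of all less efficient firms, and it
is not clear beforehand which ones bind. How many of them does the regulator
really have to take into account?

\citet{WZ} pose the problem and solve it by optimal control. Their main theorem
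(their Proposition 2) assumes that their criterion for laissez-faire fails, that
the cost density is nonincreasing and log-concave, that demand is strictly
log-concave, and that the fixed cost is small. It concludes that the best policy
leaves prices untaxed up to a benchmark and taxes higher prices at a rising
rate. Their proof fixes an exclusion cutoff and applies a maximum principle with
state constraints and jumps. It rules out discontinuities in four cases, invokes
an existence theorem, and shows that the constraint switches from binding to
slack only once. Progressivity is proved afterward, and the cutoff is optimized
last.

This paper shows that only the constraint of the lowest-cost firm needs a
multiplier. We write down a mechanism that depends on two numbers, the multiplier
and the benchmark price, and choose them by the intermediate value theorem. An
identity for welfare shows that no feasible mechanism does better, whatever its
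jumps and whichever firms it excludes. We then show that the tax starts at zero
and increases. This is the progressivity claim, and it also verifies every
constraint that was ignored. Existence, uniqueness, continuity and the exclusion
cutoff require no arguments of their own.

The result (Proposition \ref{prop:main}) contains the original theorem. It needs
only a nonincreasing density, log-concave demand, and a fixed cost below an
explicit bound that depends on demand alone. We also revisit the criterion for
laissez-faire (Proposition \ref{prop:lf}). It is necessary, but it is sufficient
only together with a condition on the last active firm. The proofs of the two
propositions are independent.

\paragraph{Related Literature}
The closest work is \citet{WZ}, which contains the only earlier proof known to
us. The model, the progressive price cap, and the form of consumer and firm
prices in the taxed region are theirs. \citet{Zou} treats a related problem of
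capacity regulation, also by optimal control. Pricing at virtual cost, with
shutdown when consumer surplus falls below the fixed cost, is due to \citet{BM}.
\citet{AB13,AB22} verify caps by Lagrangian methods, with a multiplier function
on the whole type space.

Keeping only the constraint of the most efficient type, and pooling the types
near it, is a familiar device in mechanism design with a fixed budget
\citep{LR,IWL}. With a fixed budget the other constraints follow at once,
because payments are monotone in type. Here each firm's budget is its own market
revenue, so they do not, and the new step is the bound on rents that recovers
them. The inequality for log-concave functions that we combine with this bound
is standard \citep{BB}. For laissez-faire we borrow two ideas from the theory of
delegation: opening a gap in the permitted set \citep{AM}, and comparing the
agent's payoff with its payoff under full discretion \citep{Kleiner}.
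\citet{KW} test laissez-faire by a similar direct perturbation in a model of
redistribution.

\section{Environment}

The model is that of \citet{WZ}. A firm knows its marginal cost $c\in[0,1]$,
which has a twice continuously differentiable distribution function $F$ with
density $f$. Positive output also entails a known fixed cost $k\ge0$. Inverse
demand $P\colon[0,q_{\max}]\to[0,\overline v]$ is strictly decreasing and twice
continuously differentiable. Write $R(q)=qP(q)$ for revenue and
$V(q)=\int_0^qP(x)\,dx$ for gross consumer value.

\begin{asmp}
$R$ is strictly concave, $P(0)=\overline v$, $P(q_{\max})=0$, and $\max R>k$.
\end{asmp}

Let $D=P^{-1}$, extended by zero above $\overline v$. For $q>0$, strict concavity
gives $qP'(q)=R'(q)-R(q)/q<0$, so $D$ is continuously differentiable with $D'<0$
on $[0,\overline v)$. Marginal revenue $R'(D(p))$ is strictly increasing in
$p\in[0,\overline v]$ and vanishes at the revenue-maximizing price
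$p_0\in(0,\overline v)$. Consumer surplus at a price $z\ge0$ is
\begin{equation}\label{eq:S}
S(z)=\int_z^\infty D(y)\,dy=\max_q\,\{V(q)-zq\},
\end{equation}
and $q=D(z)$ is the only maximizer.

\paragraph{Regulator's Objective}
The regulator announces a unit tax $\tau(p)\ge0$ for each price $p\ge0$. A firm
that posts $p$ sells $D(p+\tau(p))$ units and keeps $p$ on each. The tax is
returned to consumers. Let $q(c)$ and $\Pi(c)$ be the output and profit of type
$c$ at its best price. The regulator must leave $\Pi\ge0$, gives profit the
weight $\alpha\in[0,1]$, and maximizes
\[
W(q,\Pi)=\int_0^1\bigl[V(q)-cq-k\one_{q>0}-(1-\alpha)\Pi\bigr]f\,dc .
\]

\subsection{Preliminary analysis}

Call a mechanism $(q,\Pi)$ \emph{feasible} if, for all $c$,
\begin{gather}
q\text{ is nonincreasing},\qquad \Pi(c)=\Pi(1)+\int_c^1q(x)\,dx,\qquad\Pi(1)\ge0,
\tag{IC}\label{IC}\\
\Pi(c)\le R(q(c))-cq(c)-k\one_{q(c)>0}.\tag{NS}\label{NS}
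\end{gather}
A type is \emph{active} if $q(c)>0$. Its price is then
\begin{equation}\label{eq:price}
p(c)=c+\frac{\Pi(c)+k}{q(c)},
\end{equation}
and the no-subsidy constraint \eqref{NS} says that its unit tax $P(q(c))-p(c)$
is nonnegative. The following reduction is standard. It is proved in the
Appendix, as are both propositions.

\begin{lem}\label{lem:feasible}
Every tax that leaves $\Pi\ge0$ induces a feasible mechanism. Every feasible
mechanism is induced by some tax, up to a null set of types.
\end{lem}

Under \emph{laissez-faire}, profit is
$\Pi_{LF}(c)=\max_q\{R(q)-cq-k\one_{q>0}\}$. Let
$\cLF=\sup\{c\in[0,1]:\Pi_{LF}(c)>0\}$. On $[0,\cLF]$ output $q_{LF}(c)$ solves
$R'(q)=c$, so it is continuous and strictly decreasing. By \eqref{NS}, every
feasible mechanism has $\Pi\le\Pi_{LF}$ and no active type above $\cLF$.

\subsection{Discussion}

We optimize over all feasible mechanisms, with no smoothness requirement on $q$.
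The fixed cost makes this problem nonconcave. That causes no difficulty, because
the proof of Proposition \ref{prop:main} compares production with shutdown type
by type.

\section{Optimal Regulation}

We first determine when the regulator should leave the market alone, and then
turn to the main theorem.

\subsection{When laissez-faire is optimal}

Proposition 1 of \citet{WZ} states that laissez-faire is optimal exactly when
\begin{equation}
\Lambda(c):=[P(q_{LF}(c))-c]f(c)-(1-\alpha)F(c)
\quad\text{is nondecreasing on }[0,\cLF].\tag{LF}\label{LF}
\end{equation}
Sufficiency requires a further condition at the top of this interval:
\begin{equation}
\Pi_{LF}(\cLF)=0\qquad\text{and}\qquad S\bigl(P(q_{LF}(\cLF))\bigr)\ge k.
\tag{TOP}\label{TOP}
\end{equation}

\begin{prop}\label{prop:lf}
If \eqref{LF} and \eqref{TOP} hold, laissez-faire is optimal. If laissez-faire
is optimal, then \eqref{LF} holds, and so does \eqref{TOP} provided that
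$f(\cLF)>0$.
\end{prop}

Condition \eqref{TOP} is automatic when $k=0$ and $\overline v\le1$, and the
original statement is then correct as it stands.

\paragraph{Linear Demand}
Neither half of \eqref{TOP} follows from \eqref{LF}. Take $\alpha=1$,
$P(q)=A-q$ and $f(c)\propto e^{2c}$. Then $\Lambda(c)\propto(A-c)e^{2c}$, which
increases for $c\le A-\frac12$. If $A=2$ and $k=0$, then $\cLF=1$ and
$\Pi_{LF}(1)=\frac14$. If $A=1$ and $k=\frac1{16}$, then $\cLF=\frac12$, where
consumer surplus is $\frac1{32}<k$. In both markets \eqref{LF} holds, yet
laissez-faire is not optimal.

\subsection{When a progressive price cap is optimal}

\begin{defn}[\citealp{WZ}]
A tax is a \emph{progressive price cap} with benchmark $\hat p>0$ if it vanishes
on $[0,\hat p]$, is positive and strictly increasing on $(\hat p,\infty)$, and
leaves positive demand at some price above $\hat p$.
\end{defn}

The optimal mechanism can be written down in advance. Set
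\[
\overline k=\min\Bigl\{S(p_0),\ \frac1{2\max|P'|}\Bigr\}>0 .
\]
For $k<\overline k$, let $\overline z\in(p_0,\overline v]$ solve
$S(\overline z)=k$. Given a multiplier $\mu\ge0$, define the virtual cost
\[
\phi(c)=c+\frac{(1-\alpha)F(c)+\mu}{f(c)},
\]
with $\phi(c)=\infty$ if $f(c)=0$. Given also a price $\hat p\in[0,p_0]$, put
$\hat q=D(\hat p)$ and
\begin{equation}\label{eq:candidate}
z(c)=\max\{\hat p,\phi(c)\},\qquad
q^*(c)=D(z(c))\,\one_{z(c)<\overline z},\qquad
\Pi^*(c)=\int_c^1q^*(x)\,dx .
\end{equation}
The two numbers $\mu$ and $\hat p$ are chosen to satisfy
\begin{gather}
\int_0^1(\hat p-\phi)^+f\,dc+\mu R'(\hat q)=0,\tag{CAP}\label{CAP}\\
\Pi^*(0)=R(\hat q)-k.\tag{BUD}\label{BUD}
\end{gather}

\begin{prop}\label{prop:main}
Let $f$ be nonincreasing, let $D$ be log-concave, and let
$k\in[0,\overline k)$.
\begin{itemize}
\item[(i)] Equations \eqref{CAP} and \eqref{BUD} have a solution with $\mu>0$
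and $\hat p\in(0,p_0]$. The mechanism \eqref{eq:candidate} is then optimal, and
every optimal mechanism agrees with it almost everywhere.
\item[(ii)] A progressive price cap with benchmark $\hat p$ implements it.
\item[(iii)] There are cutoffs $0<\hat c<\overline c\le\cLF$ such that types
$c\le\hat c$ post $\hat p$ and types $c>\hat c$ post higher prices. Types in
$(\hat c,\overline c)$ sell and are taxed, and types above $\overline c$ sell
nothing.
\end{itemize}
\end{prop}

\paragraph{Economic Interpretation}
Extra output from any type raises the rent of type $0$, and that rent must come
out of type $0$'s sales. The multiplier $\mu$ is the shadow price of this budget,
and \eqref{BUD} says that the budget is exhausted. Equation \eqref{CAP} weighs
the gain from expanding the output of the pooled types against the revenue that
the expansion destroys. Above the pool, consumer prices rise at least as fast as
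cost. Output therefore falls so quickly that a firm's operating profit
$\Pi^*+k$ cannot exceed the surplus of its consumers. With log-concave demand,
this bound makes the firm's price rise more slowly than the consumer price. The
gap between the two is the tax.

\paragraph{Relation to the Original Statement}
Proposition \ref{prop:main} does without three hypotheses of \citet{WZ}: that
\eqref{LF} fails, that $f$ is log-concave, and that the log-concavity of $D$ is
strict. Their description also allows the most efficient types to charge
monopoly prices below $\hat p$. Part (iii) shows that this never happens under
the hypotheses of the theorem.

\paragraph{Uniform Cost}
Let $P(q)=1-q$, $f\equiv1$ and $\alpha=1$, so that $\overline k=\frac18$. The two
equations become $(\hat p-\mu)^2=2\mu(1-2\hat p)$ and $2\mu=1-\hat p$. Hence
\[
\hat p=2\sqrt3-3,\qquad \hat c=3\sqrt3-5,\qquad
\overline c=\sqrt3-1-\sqrt{2k},
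\]
and an active firm that posts $p>\hat p$ pays $p-\hat p$ per unit. At $k=0$ the
benchmark and the cutoffs are those computed by \citet{WZ}.

\section{Conclusion}

With a nonincreasing cost density and log-concave demand, a ban on subsidies
works like a single budget constraint on the most efficient firm. The
progressive price cap solves the problem with that one constraint, and its
progressivity is the reason no other firm needs a subsidy. The argument relies on
virtual cost rising at least as fast as cost. It does not cover hump-shaped
densities, for which a numerical example of \citet{WZ} has some efficient firms
pricing below the benchmark.

\appendix

\section{Proof of Lemma \ref{lem:feasible}}

Under any tax, $\Pi$ is a maximum of affine functions of $c$ with bounded slopes,
and the one chosen by type $c$ has slope $-q(c)$. So $\Pi$ is convex and
Lipschitz with subgradient $-q$, which gives \eqref{IC}. Nonnegativity of the tax
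gives \eqref{NS}.

Conversely, take a feasible mechanism with prices \eqref{eq:price}. A type $c$
that imitates an active type $x$ earns
\begin{equation}\label{eq:mimic}
\Pi(x)+(x-c)q(x)=\Pi(c)-\int_c^x[q(t)-q(x)]\,dt\le\Pi(c).
\end{equation}
Types with $\Pi(c)>0$ are active and have $p(c)>c$, so by \eqref{eq:mimic} any
two of them with the same price have the same output. Tax their prices at the
rate $P(q(c))-p(c)\ge0$, and tax all other prices prohibitively. By
\eqref{eq:mimic} these types are willing to post $p(c)$, and the others are
willing to shut down. At most one of the others was active, by \eqref{IC}. Ties
affect output only at the countably many kinks and endpoints of $\Pi$. \qed

\section{Proofs of Propositions \ref{prop:lf} and \ref{prop:main}}

\begin{proof}[Proof of Proposition \ref{prop:lf}]
Write $\ell=q_{LF}$ and $b=\cLF$.

\step{Sufficiency.}
Let $(q,\Pi)$ be feasible and put $\Delta=\Pi_{LF}-\Pi\ge0$. Then
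$\Delta'=q-\ell$ almost everywhere. By \eqref{TOP}, $\Delta(b)=0$ and
$S(P(\ell))\ge k$ on $[0,b]$. So \eqref{eq:S} gives
$V(q)-P(\ell)q-k\one_{q>0}\le V(\ell)-P(\ell)\ell-k$ on $[0,b]$, whether or not
$q=0$. Integrating by parts, we find that the gain over laissez-faire is at most
\[
\int_0^b\bigl[(P(\ell)-c)\Delta'+(1-\alpha)\Delta\bigr]f\,dc
=\int_0^b\Lambda\Delta'\,dc
=-\Lambda(0)\Delta(0)-\int_0^b\Delta\,d\Lambda\le0 .
\]

\step{Necessity of \eqref{LF}.}
As a function of output, $\Lambda(R'(q))$ is continuously differentiable. So if
\eqref{LF} fails, $\Lambda$ is strictly decreasing on some
$[x,y]\subset(0,b)$. Ban all outputs in $(\ell(y),\ell(x))$. For some
$m\in(x,y)$, types in $(x,m)$ move up to $\ell(x)$ and types in $(m,y)$ move down
to $\ell(y)$. The loss of profit $\Delta$ vanishes outside $(x,y)$, and the
change in output is $h=\Delta'$, so $\int h=0$. Since $R$ is concave and no type
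exits, $(\ell+th,\Pi_{LF}-t\Delta)$ is feasible for all $t\in[0,1]$. The
derivative of its welfare at $t=0$ is
\[
\int_x^y\bigl[(P(\ell)-c)h+(1-\alpha)\Delta\bigr]f\,dc
=\int_x^y\Lambda h\,dc=\int_x^y[\Lambda-\Lambda(m)]\,h\,dc>0 .
\]

\step{Necessity of \eqref{TOP}.}
Let $f(b)>0$, and ban prices above $P(\ell(x))$ for $x$ slightly below $b$.
Profits fall, so it is enough to show that expected trading surplus
$V(q)-cq-k\one_{q>0}$ rises when \eqref{TOP} fails. If $\Pi_{LF}(b)>0$, no type
exits, and types in $(x,b]$ sell more at a price that still exceeds their cost.
Surplus therefore rises.

Suppose instead that $\Pi_{LF}(b)=0$ and $s:=S(P(\ell(b)))<k$. Then $\ell(b)>0$
and $P(\ell(b))-b=k/\ell(b)$. Types in $(x,e)$ produce $\ell(x)$ and types in
$(e,b]$ exit, where $(e-x)\ell(x)=\Pi_{LF}(x)=\int_x^b\ell$. The output added,
$\int_x^e(\ell(x)-\ell)$, thus equals the output lost, $\delta=\int_e^b\ell>0$.
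As $x\uparrow b$, surplus per unit tends uniformly to $k/\ell(b)$ on the former
and to $s/\ell(b)$ on the latter. Expected surplus changes by
$\delta\,[f(b)(k-s)/\ell(b)+o(1)]>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Since $f$ is nonincreasing, $f(0)>0$ and $\phi'\ge1$ wherever $\phi$ is finite.
For $y\in[0,\overline v)$ and $t\ge0$, log-concavity gives
$D(y+t)\le D(y)\exp(-t|D'(y)|/D(y))$. Integrating over $0\le t\le\overline v-y$
yields
\begin{equation}\label{eq:lc}
|D'(y)|\,S(y)<D(y)^2 .
\end{equation}
In particular $S(p_0)<p_0D(p_0)$, because $D(p_0)=p_0|D'(p_0)|$.

\step{Step 1: The two equations have a solution.}
The left side of \eqref{CAP} equals
\[
\int_0^1\bigl[(\hat p-c)f-(1-\alpha)F-\mu\bigr]^+dc+\mu R'(D(\hat p)),
\]
which is continuous in $(\hat p,\mu)$. For $\mu>0$ it is strictly increasing in
$\hat p$, negative at $0$, and nonnegative at $p_0$. For $\mu=0$ it vanishes only
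at $\hat p=0$. So it has exactly one zero $\hat p(\mu)\in[0,p_0]$, which is
positive for $\mu>0$. The function $\hat p(\cdot)$ is continuous, being bounded
with a closed graph.

Along this curve, $R(\hat q)-k-\Pi^*(0)$ is continuous in $\mu$ by bounded
convergence, as at most one type has $z(c)=\overline z$. At $\mu=0$ it is
negative, since $R(\hat q)=0<\Pi^*(0)$. At $\mu=f(0)\overline v$ we have
$\phi\ge\overline v$, hence $q^*\equiv0$ and $\hat p=p_0$, and it equals
$\max R-k>0$. Fix a $\mu>0$ at which it vanishes.

\step{Step 2: No feasible mechanism does better.}
Any pair satisfying \eqref{IC}, including $(q^*,\Pi^*)$, has
$\int_0^1\Pi f=\Pi(1)+\int_0^1qF$ and $\Pi(0)=\Pi(1)+\int_0^1q$. Because
$\phi=z-(\hat p-\phi)^+$, its welfare is
\[
W=\int_0^1\bigl[V(q)-zq-k\one_{q>0}\bigr]f\,dc
+\Bigl\{\int_0^1(\hat p-\phi)^+qf\,dc+\mu\Pi(0)\Bigr\}
-(1-\alpha+\mu)\Pi(1).
\]
We compare a feasible $(q,\Pi)$ with $(q^*,\Pi^*)$ term by term.

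By \eqref{eq:S}, the bracket in the first term is at most $(S(z)-k)^+$. The
output $q^*(c)$ attains this bound, and no other output does unless
$z(c)=\overline z$.\footnote{Where $f=0$, the product $zf$ is to be read as
$(1-\alpha)F+\mu>0$. The first integrand is then $-[(1-\alpha)F+\mu]q$, and its
only maximizer is again $q^*=0$.}

For the second term, let $Q=q(0)$. If $Q=0$ the term is zero, and for
$(q^*,\Pi^*)$ it is nonnegative. If $Q>0$, then $q\le Q$, \eqref{CAP}, and
\eqref{NS} at $c=0$ bound it by
\[
\mu\bigl[R(Q)-R'(\hat q)Q-k\bigr]\le\mu\bigl[R(\hat q)-R'(\hat q)\hat q-k\bigr],
\]
where the inequality is concavity of $R$. The pair $(q^*,\Pi^*)$ attains the
right side, by \eqref{BUD} and because $q^*=\hat q$ wherever $\phi<\hat p$.

The third term is largest exactly when $\Pi(1)=0=\Pi^*(1)$. Hence
$W(q,\Pi)\le W(q^*,\Pi^*)$, and equality forces $q=q^*$ almost everywhere and
$\Pi=\Pi^*$.

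\step{Step 3: Rents are bounded by consumer surplus.}
Let $0\le y\le\min\{\phi(c),\overline z\}$. Since $z(x)\ge\phi(x)\ge y+x-c$ for
$x\ge c$,
\begin{equation}\label{eq:rent}
\Pi^*(c)+k\le\int_y^{\overline z}D(t)\,dt+S(\overline z)=S(y).
\end{equation}

\step{Step 4: The benchmark satisfies $\phi(0)<\hat p<\phi(1)$.}
If $\hat p\le\phi(0)$, then \eqref{CAP} gives $\hat p=p_0$. Now \eqref{BUD} and
\eqref{eq:rent} give $p_0D(p_0)=\Pi^*(0)+k\le S(p_0)$, contrary to
\eqref{eq:lc}.

If $\hat p\ge\phi(1)$, then $q^*\equiv\hat q$, and \eqref{BUD} gives
$\hat p=1+k/\hat q$. A nonincreasing density on $[0,1]$ has $f(1)\le1$ and mean
at most $\frac12$. Thus $1+\mu\le\phi(1)\le\hat p$, so $\mu\hat q\le k$. Also
$\hat p-\phi(c)\ge\phi(1)-\phi(c)\ge1-c$, so \eqref{CAP} gives
\[
\tfrac12\le\int_0^1(1-c)f\,dc\le-\mu R'(\hat q)\le\mu\hat q\,|P'(\hat q)|
\le k\,|P'(\hat q)|,
\]
contrary to $k<\overline k$.

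As $\mu>0$, the map $\phi\colon[0,1]\to[0,\infty]$ is continuous. So
$\phi(\hat c)=\hat p$ for exactly one $\hat c\in(0,1)$. The active types form an
interval from $0$ to $\overline c=\sup\{c:\phi(c)<\overline z\}$, and
$\overline c>\hat c$ because $\hat p<\overline z$.

\step{Step 5: The tax is progressive, and hence the mechanism is feasible.}
For active types let $p^*(c)=c+(\Pi^*(c)+k)/q^*(c)$. On $[0,\hat c]$,
\eqref{BUD} gives $\Pi^*(c)=(\hat p-c)\hat q-k$, so $p^*=\hat p$ and the tax is
zero. On $(\hat c,\overline c)$ we have $q^*=D(\phi)$. Differentiating, and using
\eqref{eq:rent} and \eqref{eq:lc} with $y=\phi(c)$,
\[
0<\frac{dp^*}{dc}=\phi'\,\frac{|D'(\phi)|\,(\Pi^*+k)}{D(\phi)^2}
\le\phi'\,\frac{|D'(\phi)|\,S(\phi)}{D(\phi)^2}<\phi' .
\]
So among active types beyond $\hat c$, the price $p^*$ rises strictly from
$\hat p$ and the tax $\phi-p^*$ rises strictly from zero. Inactive types earn
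nothing. Thus \eqref{NS} holds for every type, and Step 2 gives (i).

Define $\tau^*(p)=0$ for $p\le\hat p$, and $\tau^*(p^*(c))=\phi(c)-p^*(c)$ for
active $c>\hat c$. At all higher prices set $\tau^*(p)=\overline v+p$, which
leaves no demand. This is a progressive price cap. Because $\hat p\le p_0$, a
price below $\hat p$ brings less revenue than $\hat p$ and requires more output,
so no type posts one. Shutting down yields $0\le\Pi^*(c)$, with strict inequality
for $c<\overline c$. By \eqref{eq:mimic}, posting $p^*(x)$ yields at most
$\Pi^*(c)$. It yields strictly less unless $x=c$ or $x,c\le\hat c$, since $q^*$
is strictly decreasing on $[\hat c,\overline c]$. This proves (ii) and the
pricing claims in (iii). Finally, $\Pi_{LF}\ge\Pi^*>0$ on $[0,\overline c)$, so
$\overline c\le\cLF$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alonso and Matouschek(2008)]{AM}
Alonso, R. and N. Matouschek (2008): ``Optimal Delegation,''
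\emph{Review of Economic Studies}, 75, 259--293.

\bibitem[Amador and Bagwell(2013)]{AB13}
Amador, M. and K. Bagwell (2013): ``The Theory of Optimal Delegation with an
Application to Tariff Caps,'' \emph{Econometrica}, 81, 1541--1599.

\bibitem[Amador and Bagwell(2022)]{AB22}
Amador, M. and K. Bagwell (2022): ``Regulating a Monopolist with Uncertain Costs
without Transfers,'' \emph{Theoretical Economics}, 17, 1719--1760.

\bibitem[Bagnoli and Bergstrom(2005)]{BB}
Bagnoli, M. and T. Bergstrom (2005): ``Log-Concave Probability and Its
Applications,'' \emph{Economic Theory}, 26, 445--469.

\bibitem[Baron and Myerson(1982)]{BM}
Baron, D. P. and R. B. Myerson (1982): ``Regulating a Monopolist with Unknown
Costs,'' \emph{Econometrica}, 50, 911--930.

\bibitem[Immorlica et~al.(2024)]{IWL}
Immorlica, N., N. Wu, and B. Lucier (2024): ``Maximal Procurement under a
Budget,'' arXiv:2404.15531.

\bibitem[Kang and Watt(2026)]{KW}
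Kang, Z. Y. and M. Watt (2026): ``Topping Up and Optimal Redistribution,''
arXiv:2606.28919.

\bibitem[Kleiner(2022)]{Kleiner}
Kleiner, A. (2022): ``Optimal Delegation in a Multidimensional World,''
arXiv:2208.11835.

\bibitem[Laffont and Robert(1996)]{LR}
Laffont, J.-J. and J. Robert (1996): ``Optimal Auction with Financially
Constrained Buyers,'' \emph{Economics Letters}, 52, 181--186.

\bibitem[Wei and Zou(2025)]{WZ}
Wei, J. and D. Zou (2025): ``Regulating a Monopolist without Subsidy,''
arXiv:2512.06525.

\bibitem[Zou(2026)]{Zou}
Zou, D. (2026): ``Regulating a Monopolist through Capacity Control,''
arXiv:2610.07189.

\end{thebibliography}
\end{document}
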